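\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\triangleright}
\newcommand{\mv}{\Rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\pent}{\mathrm{pent}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Go}{\mathrm{Go}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds on the length of reductions in the symmetric $\lambda\mu$-calculus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
David and Nour proved that the $\mu\mu'$-reduction terminates on all $\lambda\mu$-terms and that the $\beta\mu\mu'$-reduction terminates on the simply typed ones. We determine how long these reductions can be. For un-typed terms of size $n$, the longest $\mu\mu'$-reduction is a tower of exponentials of height $\Theta(n)$. For typed terms whose bound variables have types of height at most $r$, the longest $\beta\mu\mu'$-reduction is given by {\em exactly $r+1$ iterations of the tower function}. With no restriction on the types, it is given by $\Theta(n)$ iterations. The growth is thus primitive recursive, but far beyond that of the $\lambda\mu$-calculus without $\mu'$.
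\end{abstract}

\section{Introduction}

Parigot's $\lambda\mu$-calculus \cite{Par92} is a term calculus for classical natural deduction. Its rule $\mu$ lets a $\mu$-abstraction absorb an argument. The mirror rule $\mu'$, introduced in \cite{Par93} to recover the values of classical integers, lets it absorb a function. With both rules the calculus is not confluent, a feature it shares with the symmetric calculi of Barbanera \& Berardi \cite{BB} and of Curien \& Herbelin \cite{CH}.

The first proofs of strong normalization for such calculi \cite{BB,Yam} used candidates of reducibility defined by a fixed point. David and Nour \cite{DN05,DN07} gave arithmetical proofs, for the un-typed $\mu\mu'$-reduction and for the simply typed $\beta\mu\mu'$-reduction. At the end of \cite{DN05} they set the goal of finding explicit bounds on the lengths. Later work gave a simpler proof for $\mu\mu'$ \cite{BN20} and studied the simplification rules \cite{Bat,BN22,BN23}.

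Bounds are known when $\mu'$ is absent. In the simply typed $\lambda$-calculus the lengths are bounded by a tower of exponentials whose height is governed by the types (Schwichtenberg \cite{Sch}, Beckmann \cite{Bec}). Batty\'anyi and Nour \cite{BN18} showed that the same holds for the $\lambda\mu\rho\theta$-calculus. We know of no earlier bound, even a primitive recursive one, for a reduction containing both $\mu$ and $\mu'$.

Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$. Let $\tow^r$ be the $r$-th iterate of $\tow$, and let $\pent(r)=\tow^r(1)$. The {\em rank} of a typed term is the largest height of the type of a bound variable. We prove the following.
\begin{enumerate}
\item A $\mu\mu'$-reduction of an un-typed term of size $n$ has fewer than $\tow(4n+6)$ steps. Some terms of size $O(n)$ have one with at least $\tow(n)$ steps (theorems \ref{upU} and \ref{lowU}).
\item A $\beta\mu\mu'$-reduction of a typed term of size $n$ and rank $r$ has fewer than $\tow^{r+1}(4n+7)$ steps. Some terms of size $O(n+r)$ and rank at most $r$ have one with at least $\tow^{r+1}(n)$ steps (theorems \ref{upT} and \ref{lowT}).
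\item The longest reduction of a typable term of size at most $n$ has length $\pent(\Theta(n))$ (corollary \ref{final}).
\end{enumerate}
The upper bounds do not assume strong normalization, so they imply the two theorems of David and Nour. They also cover the rule $\theta$ and, in Parigot's original syntax, the rule $\rho$. Termination with these rules in that syntax was proved in \cite{BN22}.

Several tools are borrowed. Bounding all reductions by the size of one tree follows \cite{Sch,Bec}. Our labels are a variant of those of Hyland and Wadsworth (see \cite[chapter 14]{Bar}). The substitution of a whole applicative context for a $\mu$-variable is the substitution at an address of \cite{DN05}. The game of section \ref{game} is a form of Coquand's interaction sequences \cite{Coq}, for which tower bounds are due to Clairambault \cite{Cla} and Aschieri \cite{Asc}. We analyse it with Gentzen's jump \cite{Gen}.

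The paper is organized as follows. Section \ref{calc} fixes the calculus. Section \ref{plays} replaces reductions by simpler sequences, called plays. The upper bounds are proved in section \ref{untyped} for $\mu\mu'$ and in section \ref{typed} for the typed calculus. Section \ref{lower} gives the matching examples. Some open questions close the paper.

\section{The symmetric $\lambda\mu$-calculus}\label{calc}

\subsection{The un-typed calculus}

As in \cite{DN05}, we use de Groote's syntax. Terms and (applicative) contexts are given by
$$M ::= x \mid \lambda x M \mid (M\;M) \mid \mu\al M \mid (\al\;M)
\qquad\quad E ::= \square \mid (E\;M) \mid (M\;E).$$
The term $(\al\;M)$ is a {\em named term}, and $M$ is the {\em argument} of $\al$. It does not count as an application. Bound variables are always chosen fresh.

\begin{definition}\rm
\begin{enumerate}
\item The size $|M|$ is the number of nodes of the syntax tree of $M$.
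\item The {\em surface} of $M$ is the set of nodes that are reached from the root through applications only. The root belongs to it.
\item $P[\al:=E]$ is obtained from $P$ by replacing, recursively, each $(\al\;U)$ by $(\al\;E[U])$.
\end{enumerate}
\end{definition}
If $\al$ is not free in $E$ or $F$, then $P[\al:=E][\al:=F]=P[\al:=F[E]]$.

\subsection{The typed calculus}

Types are built from atoms and $\bot$ with $\to$. The rules for variables, $\lambda$-abstractions and applications are the usual ones. A $\mu$-variable is declared as $\al:\neg A$. Then $(\al\;M):\bot$ if $M:A$, and $\mu\al M:A$ if $M:\bot$. A typed term comes with its derivation, so each of its nodes has a type.

\begin{definition}\rm
Atoms and $\bot$ have {\em height} $0$. The height of $A\to A'$ is one plus the larger of the heights of $A$ and $A'$. The height of a node is that of its type. The {\em rank} of a typed term is the largest height of a type $A$ such that the term binds a variable $x:A$ or $\al:\neg A$. It is $0$ if there is no binder.
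\end{definition}

\subsection{The reduction rules}

$$\begin{array}{lrcl}
(\beta) & (\lambda xP\;N) &\tr& P[x:=N]\\
(\mu) & (\mu\al P\;N) &\tr& \mu\al\,P[\al:=(\square\;N)]\\
(\mu') & (N\;\mu\al P) &\tr& \mu\al\,P[\al:=(N\;\square)]\\
(\theta) & \mu\al(\al\;P) &\tr& P \quad\mbox{if $\al$ is not free in $P$}\\
(\rho_0) & (\al\;\mu\gamma P) &\tr& P\{\al/\gamma\} \quad\mbox{if $P$ is a named term}
\end{array}$$
Here $\{\al/\gamma\}$ renames $\gamma$ to $\al$. We write $\eta(M)$ for the supremum of the lengths of the reductions of $M$. The upper bounds allow all five rules, except that $\beta$ is omitted in theorem \ref{upU}. The lower bounds use only $\beta$, $\mu$ and $\mu'$.

\medskip\noindent{\bf Remarks}
\begin{enumerate}
\item In Parigot's syntax the body of a $\mu$-abstraction is always a named term, so $\rho_0$ is the full rule $\rho$. In de Groote's syntax the side condition cannot be dropped, since Batty\'anyi \cite{Bat} showed that the full rule destroys strong normalization.
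\item The relation $\tr^*$ is compatible with $P[x:=N]$ and $P[\al:=E]$, for reductions in $P$ as well as in $N$ or in the terms of $E$. The only case that needs a comment is a $\rho_0$-redex $(\al\;\mu\gamma P)$ under $[\al:=E]$. With $P'=P[\al:=E]$ we have
$$(\al\;E[\mu\gamma P'])\;\tr^*\;(\al\;\mu\gamma P'[\gamma:=E])\;\tr\;P\{\al/\gamma\}[\al:=E].$$
\end{enumerate}

\section{Reductions are bounded by plays}\label{plays}

A play works only on the surface of a term, and it may discard part of the term to go deeper.

\begin{definition}\rm
The {\em moves} are the following.
\begin{itemize}
\item[(s)] $(M\;N)\mv M$, \ $(M\;N)\mv N$, \ $\lambda xM\mv M$, \ $(\al\;M)\mv M$.
\item[(b)] $E[(\lambda xP\;N)]\mv E[P[x:=N]]$.
\item[(c)] $E[\mu\al P]\mv P[\al:=E]$. We say that $\mu\al P$ {\em captures} $E$.
\end{itemize}
Moves apply to the whole term, not to its subterms. Moves at different nodes are counted as different. A {\em play} is a finite sequence of consecutive moves. We write $h(M)$ for the supremum of the lengths of the plays from $M$, and $w(M)$ for their number, the empty play included.
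\end{definition}

\noindent{\bf Remarks}
\begin{enumerate}
\item A variable that is free at some point of a play is never substituted later.
\item Moves preserve typability. In (c), the type of $\al$ changes.
\item Each move leads to a subterm of a reduct. Call a move {\em proper} if it is (b), or (c) with $E\neq\square$. A proper move uses at least one reduction step. Thus $\eta(M)$ is at least the number of proper moves of any play from $M$.
\end{enumerate}

The next lemma holds, with the same proof, whenever (b) and (c) are restricted in some way.

\begin{lemma}\label{count}
If $h(M)\le t$, then $w(M)\le 2^{(t+2)^2}$. In particular $w(M)\le 2^{2^t}$ if $t\ge 6$.
\end{lemma}
\begin{proof}
Because of the moves (s), the surface of a term reached from $M$ has depth at most $t$. It thus has fewer than $2^{t+1}$ nodes, and each of them gives at most one move (b) or (c). Hence each such term has at most $2^{t+2}$ moves, and $w(M)\le\sum_{i\le t}2^{(t+2)i}$. \qed
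\end{proof}

\begin{lemma}\label{weight}
If $w(M)$ is finite and $M\tr M'$, then $w(M')<w(M)$. Hence $\eta(M)<w(M)$. The same holds if both the rule $\beta$ and the move (b) are removed.
\end{lemma}
\begin{proof}
By induction on $w(M)$. Let $\Delta$ be the contracted redex.

If $\Delta$ is a $\beta$-redex on the surface, then $M\mv M'$. If it is a $\theta$-redex on the surface, then $M=E[\mu\al(\al\;U)]\mv(\al\;E[U])\mv M'$. If $M$ itself is the $\rho_0$-redex $(\al\;\mu\gamma P)$, then $M\mv\mu\gamma P\mv P$, and $w(P)=w(M')$ since the names of free $\mu$-variables have no influence on plays. In these cases we are done.

In the other cases we map the moves $M'\mv N'$ injectively to moves $M\mv N$ with $N\tr^*N'$. Moreover, either the map is not onto or $N\tr N'$ for one of the moves. By the induction hypothesis $w(N')\le w(N)$, strictly if $N\tr N'$, and the result follows by summing over the moves.
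\begin{itemize}
\item Assume $\Delta$ is not on the surface, or is a $\rho_0$-redex other than $M$. Then $M$ and $M'$ have the same surface, with the same kind of constructor at each node. So they have the same moves, and $N\tr^*N'$ by compatibility with substitutions. For the move to the immediate subterm containing $\Delta$, we have $N\tr N'$.
\item Assume $M=E[G[\mu\al P]]$ and $M'=E[\mu\al P[\al:=G]]$, where $G$ is $(\square\;R)$ or $(R\;\square)$. The capture of $E$ in $M'$ and the capture of $E[G]$ in $M$ have the same result. If $E=\square$, this is the only move of $M'$, while $M$ has others. If $E\ne\square$, every other move of $M'$ is available at the same node in $M$, and we get $N\tr^*N'$ by contracting the copies of $\Delta$. The move (s) towards $\Delta$ gives $N\tr N'$. \qed
\end{itemize}
\end{proof}

\section{The $\mu\mu'$-reduction is bounded by a tower}\label{untyped}

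The argument has two parts. Both are stated in enough generality to be used again for the typed calculus.

\noindent - We put labels on the nodes. A node whose label is below a threshold cannot be crossed by a move, and a capture lowers a label. Decreasing the threshold by one costs an elementary function (lemma \ref{step}).

\noindent - We show that, if the initial labels exceed the length of the plays that cross no finite label, then captures never exhaust them (lemma \ref{budget}). This is the crucial point.

\begin{definition}\rm
\begin{enumerate}
\item A {\em labelled} term or context has a label in $\mathbb N\cup\{\infty\}$ at each node, the hole included. The label of a term is that of its root. When a term is put in the place of a variable or of a hole, the node where this happens gets the smaller of the two labels.
\item The {\em path} of $E$ consists of the nodes from the root (excluded) to the hole (included). Its least label is $m(E)$, with $m(\square)=\infty$. If $0<m(E)<\infty$, we obtain $E^-$ by replacing the {\em last} finite label of the path by $m(E)-1$. If $m(E)=\infty$, then $E^-=E$.
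\item Let $1\le k\le\infty$. The {\em $k$-moves} are the moves (s) and the following versions of (b) and (c). The hole of $E$ gets the label of the subterm it replaces, and then the root of $E$ gets the label $\infty$. Both moves require $m(E)\ge k$. The move (b) also requires that $\lambda xP$ have label $\infty$. The move (c) leads to $P[\al:=E^-]$.
\item The notations $\mv_k$, $h_k$, $w_k$ refer to $k$-moves.
\end{enumerate}
\end{definition}

\noindent{\bf Remarks}
\begin{enumerate}
\item A $k$-move is a $k'$-move for each $k'\le k$.
\item The label of a term has no effect on its moves or on their results. The labels of free $\lambda$-variables and of arguments of free $\mu$-variables have no effect on $h_k$ and $w_k$, since these nodes never lie on the path of a move.
\item Let $N$ be a subterm on the surface of $M$, other than $M$. We write $M=F[N]$, where $F$ has label $\infty$ at its root and at its hole. The equality holds up to the label of $M$. We write $F_b$ for $F$ with label $b$ at the hole.
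\item Consider a capture $M=E[\mu\al P]\mv_k M'$ with $m=m(E)$ finite. Let $N=E_1[\mu\al P]$ be the subterm at the last node of the path with a finite label, and let $P'=P[\al:=E_1]$. Then the capture factors as
\begin{equation}\label{fact}
M=F[N],\qquad N\mv_\infty P',\qquad M'=P'[\al:=F_{m-1}].
\end{equation}
\end{enumerate}

\begin{lemma}\label{subst}
Let $Q,N$ be labelled terms, $z$ a $\lambda$-variable, and $p$ the number of $k$-plays from $Q$ that end at $z$.
\begin{enumerate}
\item Each move $Q\mv_kQ'$ has an instance $Q[z:=N]\mv_kQ'[z:=N]$. Hence
$$w_k(Q[z:=N])\ge w_k(Q)+p\,(w_k(N)-1).$$
\item Assume the label of $N$ is less than $k$. Then a $k$-play from $Q[z:=N]$ is the instance of a $k$-play from $Q$, possibly continued, if the latter ends at $z$, by a $k$-play from $N$. Hence equality holds in 1. Moreover $h_k(Q[z:=N])$ is a non-decreasing function of $h_k(N)$ and is at most $h_k(Q)+h_k(N)$.
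\item Assume $G\ne\square$, the hole of $G$ has label less than $k$, and $\al,z$ are not free in $G$. Then $h_k(Q[\al:=G])\le h_k(Q)\,(1+h_k(G[z]))$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The substitution does not change the path of the move, and it commutes with the substitution performed by the move.

2. Every copy of $N$ has label less than $k$. So, if $Q\ne z$, no path of a $k$-move meets a copy of $N$, and no such copy is the abstraction of a move (b). The $k$-moves of $Q[z:=N]$ are thus exactly the instances of those of $Q$.

3. By induction on $h_k(Q)$, which we may assume finite. If $Q$ is not of the form $(\al\;V)$, the moves of $Q[\al:=G]$ are the instances of those of $Q$, and the induction hypothesis applies. If $Q=(\al\;V)$, the only move leads to $G[V[\al:=G]]$. By 2 and the induction hypothesis,
$$h_k(Q[\al:=G])\le 1+h_k(G[z])+h_k(V)(1+h_k(G[z])),$$
and $h_k(Q)=1+h_k(V)$. \qed
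\end{proof}

\begin{lemma}\label{step}
Let $1\le k<\infty$. If $w_{k+1}(M)$ is finite, then $h_k(M)<2^{w_{k+1}(M)}$.
\end{lemma}
\begin{proof}
Write $w$ for $w_{k+1}$. We first show that every $k$-move $M\mv_kM'$ of kind (b) decreases $w$, by induction on the length of its path. This is clear if it is a $(k+1)$-move. Otherwise $M=F[N]$, where $N$ is on the path and has label $k$. Then $M'=F[N']$, where $N'$ has label at most $k$ and comes from $N$ by a move (b) with a shorter path. So $w(N')<w(N)$. Lemma \ref{subst}(2), applied to $F[z]$ with threshold $k+1$ and $p\ge1$, gives $w(M')<w(M)$.

We now prove the lemma by induction on $w(M)$. It is enough to show that $h_k(M')\le 2^{w(M)}-2$ whenever $M\mv_kM'$. If $w(M')<w(M)$, this follows from the induction hypothesis. The remaining case is a capture with $m(E)=k$, which we factor as in (\ref{fact}). By lemma \ref{subst}(1),
$$w(M)\ge w(F[z])+w(N)-1\ge w(F[z])+w(P').$$
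So the induction hypothesis applies to $F[z]$ and to $P'$. The hole of $F_{k-1}$ has label less than $k$, and lemma \ref{subst}(3) gives
$$h_k(M')\le(2^{w(P')}-1)\,2^{w(F[z])}\le 2^{w(M)}-2.$$
\qed
\end{proof}

\begin{lemma}\label{budget}
Let $B\ge3$ be an integer. Assume the labels of $M_0$ are in $\{0,B,\infty\}$ and $h_\infty(M_0)<B$. Then:
\begin{enumerate}
\item $h_1(M_0)\le\tow(4B)$;
\item every capture in a $1$-play from $M_0$ has $m(E)\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Finite labels never exceed $B$, so $h_{B+1}(M_0)=h_\infty(M_0)\le\tow(B)$. By lemmas \ref{count} and \ref{step}, if $s\ge3$ and $h_{k+1}(M_0)\le\tow(s)$, then $h_k(M_0)\le\tow(s+3)$. Apply this $B$ times.

\medskip
2. Fix a $1$-play from $M_0$. We measure its terms while ignoring the contexts inserted by captures that cross a finite label.

At each capture of the form (\ref{fact}), rename $\al$ to a fresh variable $\hat\al$ and {\em attach} the context $F_{m-1}$ to $\hat\al$. The result of the move is then $P'\sigma$, where $\sigma$ replaces each $(\al\;V)$ by $(\hat\al\;F_{m-1}[V])$. The free variables of an attached context are never substituted afterwards. So, in all the terms considered below, a named term whose variable has an attached context $G$ is of the form $(\hat\al\;G[V])$, where $V$ has a finite label. Call such a term {\em frozen}.

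Let $Q^\circ$ be obtained from $Q$ by replacing, recursively, each frozen $(\hat\al\;G[V])$ by $(\hat\al\;V)$. Put $\nm Q=h_\infty(Q^\circ)$. Say that $Q$ is {\em safe} if, whenever $Q\mv_\infty^*R$ and the label $b$ of $R$ is finite and positive, $\nm R<b$. The term $M_0$ is safe, and $\infty$-moves preserve safety. We need three facts.

\smallskip
\noindent(A) {\em If $Q\mv_\infty Q'$ and $Q$ is not frozen, then $\nm{Q'}+1\le\nm Q$. If $Q$ is the frozen term $(\hat\al\;G[V])$, then $\nm V+1\le\nm Q$.}

Indeed, the operation $^\circ$ commutes with substitutions for variables that occur in no attached context. So $Q^\circ\mv_\infty Q'^\circ$ in the first case, and $Q^\circ\mv_\infty V^\circ$ in the second.

\smallskip
\noindent(B) {\em Assume $\al$ is not bound in $Q$, has no attached context and occurs in none. If $Q\mv_\infty^*(\al\;V)$, then $\nm V+1\le\nm Q$.}

Argue by induction on the length of the play. The result is clear for the empty play, and it follows from (A) if $Q$ is not frozen. If $Q=(\hat\gamma\;G[U])$ is frozen, the play continues from $G[U]$, where $U$ has a finite label. Since $\al$ does not occur in $G$, lemma \ref{subst}(2) shows that the play passes through $U$. Apply the induction hypothesis to $U$ and use (A).

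\smallskip
\noindent(C) {\em Let $F$ be as in remark 3. Assume $N$ and $N'$ have finite labels $b>0$ and $b'$, the terms $F[N]$ and $N'$ are safe, and $\nm{N'}\le\nm N$. Then $F[N']$ is safe and $\nm{F[N']}\le\nm{F[N]}$.}

Let $z$ be fresh and $F[z]\mv_\infty^*Q$. Since $(Q[z:=N])^\circ=Q^\circ[z:=N^\circ]$, and likewise for $N'$, lemma \ref{subst}(2) gives $\nm{Q[z:=N']}\le\nm{Q[z:=N]}$. By the same lemma, a term reached from $F[N']$ is either such a $Q[z:=N']$, or is reached from $N'$ by a non-empty play. The latter terms satisfy the safety condition. For the former, note that $Q[z:=N]$ is reached from $F[N]$.
\begin{itemize}
\item If $Q\ne z$, the two instances of $Q$ have the same label, and the condition follows.
\item If $Q$ is $z$ with label $a$, we may assume $\min(a,b')>0$. Then $\nm{N'}<b'$ and $\nm{N'}\le\nm N<\min(a,b)$, so $\nm{N'}<\min(a,b')$.
\end{itemize}

\smallskip
We now show that each move $M\mv_1M'$ of the play preserves safety, and that $m(E)\ge2$ if it is a capture. This is clear for $\infty$-moves.

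\smallskip
\noindent- {\em The move is (b).} We show that $M'$ is safe and $\nm{M'}\le\nm M$, by induction on the length of the path. For an $\infty$-move use (A). Otherwise $M=F[N]$, where $N$ is on the path and has a finite label $b>0$. The move restricts to a move $N\mv_1N_1$ with a shorter path, and $M'=F[N']$, where $N'$ is $N_1$ with its label $a$ replaced by $\min(a,b)$. By the induction hypothesis, $N_1$ is safe and $\nm{N_1}\le\nm N<b$. So $N'$ is safe, and (C) applies.

\smallskip
\noindent- {\em The move is a capture with $m=m(E)$ finite.} Use the notations of (\ref{fact}). Some subterm $N_0$ on the path has label $m$, and $N$ is on the surface of $N_0$. By (A) and the safety of $M$,
$$\nm{P'}<\nm N\le\nm{N_0}<m.$$
Hence $m\ge2$ and $\nm{P'}<m-1$.

It remains to show that $P'\sigma$ is safe. We prove that $Q\sigma$ is safe whenever $P'\mv_\infty^*Q$. The proof is by induction on $h_\infty(Q)$, which is finite by part 1 since $Q$ is reached from $M_0$ by a $1$-play. The term $Q$ is safe, and $Q\sigma$ has the same label as $Q$ and satisfies $\nm{Q\sigma}=\nm Q$. So we only have to check that the results of the $\infty$-moves of $Q\sigma$ are safe.

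If $Q$ is not of the form $(\al\;V)$, these results are the terms $Q'\sigma$ with $Q\mv_\infty Q'$, and the induction hypothesis applies. If $Q=(\al\;V)$, the only result is $F[N']$, where $N'$ is $V\sigma$ with its label $a$ replaced by $\min(a,m-1)$. By the induction hypothesis $V\sigma$ is safe, and by (B) we have $\nm{N'}=\nm V<\nm{P'}<m-1$. So $N'$ is safe and $\nm{N'}\le\nm N$. By (C), $F[N']$ is safe. \qed
\end{proof}

\begin{theorem}\label{upU}
Every $\mu\mu'\theta\rho_0$-reduction of an un-typed term $M$ of size $n$ has fewer than $\tow(4n+6)$ steps.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. Give every node the label $B=n+1$. The label $\infty$ can then appear only at the root or at arguments of free $\mu$-variables. So an $\infty$-move only passes to an immediate subterm, and $h_\infty(M)<B$. By lemma \ref{budget}(2), no label ever becomes $0$. Thus every play without (b) lifts to a $1$-play, and has length at most $\tow(4n+4)$. Conclude with lemmas \ref{count} and \ref{weight}. \qed
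\end{proof}

\section{The typed calculus is bounded by an iterated tower}\label{typed}

We release the types one height at a time, starting from the top. At height $j$, the bound already known for the larger heights serves as the number $B$ of lemma \ref{budget}. The moves (b) whose abstraction has height exactly $j$ are not covered by that lemma, and they cost one more exponential.

\begin{definition}\rm
Consider plays from a typed term. A move (b) or (c) {\em has level $j$} if all the nodes of its path have height at least $j$ and, for (b), the abstraction also has height at least $j$. The moves (s) have every level. A move of level $j$ is {\em strict} unless it is a move (b) whose abstraction has height exactly $j$.

We write $H_j(M)$ for the supremum of the lengths of the plays made of moves of level $j$, and $H'_j(M)$ when only strict moves are allowed. Note that $H_0=h$.
\end{definition}

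\begin{lemma}\label{add}
If $N$ has height less than $j$, then $H_j(P[x:=N])\le H_j(P)+H_j(N)$.
\end{lemma}
\begin{proof}
Label the nodes of height at least $j$ by $\infty$ and the others by $0$. The plays of level $j$ are the $\infty$-plays. Apply lemma \ref{subst}(2). \qed
\end{proof}

\begin{lemma}\label{top}
If $M$ has rank at most $r$, then $H_{r+1}(M)\le|M|$.
\end{lemma}
\begin{proof}
By induction on $|M|$. A $\mu$-abstraction has height at most $r$, so a capture of level $r+1$ has $E=\square$. Like a move (s), it leads to a proper subterm. A move (b) leads from $E[(\lambda xP\;N)]$ to $E[P][x:=N]$, where $N$ has height at most $r$. By lemma \ref{add} and the induction hypothesis, the value of $H_{r+1}$ on this term is at most $|E[P]|+|N|=|M|-2$. \qed
\end{proof}

\begin{lemma}\label{half}
If $H'_j(M)$ is finite, then $H_j(M)<2^{H'_j(M)}$.
\end{lemma}
\begin{proof}
By induction on $t=H'_j(M)$. After a strict move, $H_j$ is at most $2^{t-1}-1$. In a move of level $j$ that is not strict, the redex has height less than $j$, so it is the root. Thus $M=(\lambda xP\;N)$, where $N$ has height less than $j$ and $H'_j(P),H'_j(N)<t$. By lemma \ref{add}, $H_j(P[x:=N])\le2(2^{t-1}-1)$. In both cases the move starts no play longer than $2^t-1$. \qed
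\end{proof}

\begin{lemma}\label{onetower}
If $B\ge3$ and $H_{j+1}(M)<B$, then $H_j(M)<\tow(4B+1)$.
\end{lemma}
\begin{proof}
Label a node of $M$ by $0$, $B$ or $\infty$ according as its height is less than, equal to or greater than $j$. Call a labelling {\em correct} if these three kinds of nodes have, respectively, label $0$, a finite positive label and label $\infty$. Exceptions are allowed at the root and at the arguments of free $\mu$-variables.

Two labels are merged only when their nodes have the same type. So a $1$-move preserves correctness, unless it is a capture with $m(E)=1$. On a correctly labelled term, the $\infty$-moves are the moves of level $j+1$ and the $1$-moves are the strict moves of level $j$.

Hence $h_\infty(M)=H_{j+1}(M)<B$. By lemma \ref{budget}(2), correctness is preserved along all $1$-plays. Therefore $H'_j(M)=h_1(M)\le\tow(4B)$, and lemma \ref{half} gives the result. \qed
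\end{proof}

\begin{theorem}\label{upT}
If $M$ is a typed term of size $n$ and rank at most $r$, then $\eta(M)<\tow^{r+1}(4n+7)$.
\end{theorem}
\begin{proof}
We may assume $n\ge2$. Let $n_{r+1}=n$ and $n_j=\tow(4n_{j+1}+5)$. By lemmas \ref{top} and \ref{onetower}, $H_j(M)\le n_j$ for all $j\le r+1$. For $j\le r$ we have
$$4n_j+7\le2^{2^{n_j}}=\tow(4n_{j+1}+7).$$
By lemmas \ref{count} and \ref{weight}, $\eta(M)<2^{2^{n_0}}=\tow(4n_1+7)\le\tow^{r+1}(4n+7)$. \qed
\end{proof}

\section{Why the bounds cannot be improved}\label{lower}

We first describe a game in which two players of size $O(n)$ interact for a tower of steps. Two $\mu$-abstractions can play this game by capturing each other. In the typed calculus they can also pass along a counter of smaller type. The value of this counter is the player for the next game, one height below.

\subsection{A long game}\label{game}

\begin{definition}\rm
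An {\em object} is an expression $U=\langle a: Z_1\cdot V_1+\dots+Z_k\cdot V_k\rangle$ with $k\ge0$. The variable $a$ is bound, the $V_j$ are objects, and each {\em head} $Z_j$ is a variable or a closed object. The {\em depth} of $U$ is one plus the largest depth of the $V_j$, and is $1$ if $k=0$. An object is {\em pure} if all the heads occurring in it are variables.

If $U$ and $V$ are closed, the {\em steps} from $(U,V)$ are $(U,V)\to(Z_j[V/a],V_j[V/a])$. We write $\ell(U,V)$ for the supremum of the lengths of the sequences of steps from $(U,V)$.
\end{definition}

Define
$$\begin{array}{l}
I_0(Z)=\langle d:\ \rangle,\qquad I_{n+1}(Z)=\langle d:Z\cdot I_n(d)\rangle,\\[2pt]
J_n(Z,Z')=\langle d:Z\cdot I_n(d)+Z'\cdot I_n(d)\rangle,\\[2pt]
X_n(Z)=\langle a:Z\cdot J_n(Z,a)+Z\cdot I_n(a)\rangle,\qquad W_n=\langle p:p\cdot X_n(p)\rangle .
\end{array}$$
The object $W_n$ is pure and closed, of depth $n+4$ and size $O(n)$. It acts as the Church numeral $2$, with $J_n$ as pairing and $I_n$ as a truncated $\eta$-expansion.

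\begin{lemma}\label{long}
$\ell(W_n,W_n)\ge\tow(n+1)$.
\end{lemma}
\begin{proof}
For integers $k,s,t,m\geq 0$, we define sets of closed objects. Let $\SSS^0_s(m)$ be the set of all closed objects if $m\le s$, and the empty set otherwise. Let
$$\begin{array}{rcl}
\PP^k_s&=&\{U \mid \ell(U,V)\ge m\mbox{ for all $m$ and all }V\in\SSS^k_s(m)\},\\[2pt]
\SSS^{k+1}_t(m)&=&\bigcup_s\,(\PP^k_s\cap\SSS^k_{s+2^t}(m)).
\end{array}$$
Say that $U'$ {\em $n$-extends} $U$ if $U'=\langle d:\dots+U\cdot I_n(d)+\dots\rangle$.

\smallskip
\noindent(1) {\em If $U'$ $n$-extends $U$ and $k\le n$, then $U'$ belongs to each set $\PP^k_s$ or $\SSS^k_s(m)$ that contains $U$.}

Argue by induction on $k$, for all $n\geq k$. For $\SSS^k_s(m)$, the claim is trivial if $k=0$ and follows from the induction hypothesis otherwise. Let $U\in\PP^k_s$ and $V\in\SSS^k_s(m)$. Since $(U',V)\to(U,I_n(V))$, it is enough to see that $I_n(V)\in\SSS^k_s(m)$. This is trivial if $k=0$. Otherwise $I_n(V)$ $(n-1)$-extends $V$, and the induction hypothesis applies to the two sets of index $k-1$ that witness $V\in\SSS^k_s(m)$.

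\smallskip
\noindent(2) {\em $W_n\in\PP^k_0$ for all $k\le n+2$.}

This is trivial for $k=0$. Note that $(W_n,V)\to(V,X)$, where $X=X_n(V)$. If $V\in\SSS^1_0(m)$, then $V\in\PP^0_s$ for some $s\ge m-1$. So $\ell(V,X)\ge s$ and $\ell(W_n,V)\ge m$.

Now let $k\le n$ and $V\in\SSS^{k+2}_0(m)$. For some $s$ and $t$,
$$V\in\PP^{k+1}_t\cap\PP^k_s\cap\SSS^k_{s+2^{t+1}}(m).$$
It is enough to show that $X\in\SSS^{k+1}_t(m)$. By (1), $X\in\SSS^k_{s+2^{t+1}}(m)$, so it remains to show that $X\in\PP^k_{s+2^t}$. Let $Y\in\SSS^k_{s+2^t}(m')$. By (1), $J_n(V,Y)$ is in $\PP^k_s\cap\SSS^k_{s+2^t}(m')$, hence in $\SSS^{k+1}_t(m')$. Since $(X,Y)\to(V,J_n(V,Y))$ and $V\in\PP^{k+1}_t$, we get $\ell(X,Y)\ge m'$.

\smallskip
Finally, let $m=\tow(n+1)$. Then $W_n\in\SSS^0_m(m)$. By (2), if $k\le n+1$ and $W_n\in\SSS^k_{2^t}(m)$, then $W_n\in\SSS^{k+1}_t(m)$. After $n+2$ applications we get $W_n\in\SSS^{n+2}_0(m)$. Since $W_n\in\PP^{n+2}_0$, the result follows. \qed
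\end{proof}

\subsection{The un-typed calculus}

Fix free variables $e:\bot$ and $f:\bot\to\bot\to\bot$, and write $C\oplus D$ for $(f\;C\;D)$. A play from $C\oplus D$ can reach both $C$ and $D$.

\begin{theorem}\label{lowU}
For each $n$, some term of size $O(n)$ has a $\mu\mu'$-reduction of length at least $\tow(n)$. It contains no $\lambda$ and is typable with rank $0$.
\end{theorem}
\begin{proof}
Regard the variables of objects as $\mu$-variables of type $\neg\bot$. Translate a pure object $V=\langle a:\sum_j a_j\cdot V_j\rangle$ into $V^*=\mu a\,\bigoplus_j(a_j\;V_j^*)$, where the empty sum is $e$. We take the term $(f\;W_n^*\;W_n^*)$.

Write $M\bowtie N$ for either of $(f\;M\;N)$ and $(f\;N\;M)$. Say, inductively, that $\mu a\,C$ {\em represents} $\langle a:\sum_jZ_j\cdot V_j\rangle$ if, for each $j$, the term $C$ has a subterm, under no binder of $C$, of the following form:
\begin{itemize}
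\item $(Z_j\;M_j)$ if $Z_j$ is a variable;
\item $N_j\bowtie M_j$, where $N_j$ represents $Z_j$, if $Z_j$ is closed.
\end{itemize}
In both cases $M_j$ must represent $V_j$. Clearly $W_n^*$ represents $W_n$. By induction on $V$, if $M$ represents $V$ and $N$ represents the closed object $U$, then $M[a:=\square\bowtie N]$ represents $V[U/a]$.

Assume $M$ and $N$ represent closed objects $U$ and $V$, and $(U,V)\to(U',V')$. Let $M$ capture its context in $M\bowtie N$. The result has a subterm $M'\bowtie N'$, where $M'$ and $N'$ represent $U'$ and $V'$. Each step of the game thus gives a proper capture, and lemma \ref{long} concludes. \qed
\end{proof}

\subsection{The typed calculus}

Let $R_0=\bot$ and $R_{i+1}=R_i\to R_i$, so that $R_i$ has height $i$. Fix free variables $z_i:R_i$ and $f_i:R_i\to\bot$.

\begin{definition}\rm
\begin{enumerate}
\item For $i\ge1$, $X:R_{i-1}$, $c:R_{i-1}$ and $C:\bot$, define the {\em stamp} and the {\em reader}
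$$\St_i[X]=\lambda d\,X,\qquad \Rc_i[c,C]=\lambda c\,\mu\gamma\,C,$$
where $d,\gamma$ are fresh. Both have type $R_i$. For $i=0$, put $\St_0[X]=e$ and $\Rc_0[c,C]=C$. The arguments $X$ and $c$ are then ignored.
\item For $K:R_i$ and $C:\bot$, define the following terms of type $R_i$. The variable $u:R_i$ may occur in $C$, and it becomes bound.
$$\begin{array}{rcl}
O_i[X,C,K]&=&\mu\delta\,\big((\delta\;\St_i[X])\oplus(\lambda u(C\oplus(\delta\;u))\;\,K)\big),\\[2pt]
\Phi_i[K]&=&\mu\al\,\big(\al\;\Rc_i[c,\,(\al\;O_i[c,(\al\;u),K])]\big).
\end{array}$$
Let $K^i_0=z_i$ and $K^i_{n+1}=\Phi_i[K^i_n]$.
\item Define $g_i:R_i\to R_i\to\bot$ and $\Go_i[K]:\bot$ by $g_0=f$ and
$$\begin{array}{rcl}
\Go_i[K]&=&(g_i\;\;O_i[z_{i-1},e,K]\;\;O_i[z_{i-1},e,K]),\\[2pt]
g_{i+1}&=&\lambda x\lambda y\,\big(\lambda v\,D_i\;\;\mu\gamma((\gamma\;(x\;z_i))\oplus(\gamma\;(y\;z_i)))\big),\\[2pt]
D_i&=&(f_i\;(x\;\Phi_i[v]))\oplus(f_i\;(y\;\Phi_i[v]))\oplus\Go_i[v],
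\end{array}$$
where $x,y:R_{i+1}$ and $v:R_i$.
\end{enumerate}
\end{definition}

The term $K^i_n$ has two roles. It can imitate every pure object of depth at most $n$, and it is the value $n$ of the counter used at height $i+1$. The sizes of $O_i$ and $\Phi_i$ do not depend on $i\geq 1$, and $g_{i+1}$ contains $g_i$ only once. So $\Go_r[K^r_n]$ has size $O(n+r)$. Its rank is at most $r$.

In the next two lemmas $i$ is fixed, and $M\bowtie N$ stands for either of $(g_i\;M\;N)$ and $(g_i\;N\;M)$. We put $v_t=K^{i-1}_t$, which is ignored if $i=0$.

\begin{lemma}\label{hand}
We have $\St_i[v_t]\bowtie\Rc_i[c,C]\mv^*C[c:=v_{t+1}]$. If $i\ge1$, we also have $\St_i[v_t]\bowtie\Rc_i[c,C]\mv^*\Go_{i-1}[v_t]$.
\end{lemma}
\begin{proof}
For $i=0$, the variable $c$ does not occur and $C$ is a subterm. Let $i\ge1$. Two moves (b) substitute the stamp and the reader for $x$ and $y$, in some order. Let $D$ be the resulting instance of $D_{i-1}$. Let $\mu\gamma$ capture $(\lambda vD\;\square)$, and choose the summand in which the stamp is applied to $z_{i-1}$. We reach
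$$(\lambda vD\;(\lambda d\,v_t\;\,z_{i-1}))\mv(\lambda vD\;v_t)\mv D[v:=v_t].$$
This term contains $\Go_{i-1}[v_t]$. It also contains $(\Rc_i[c,C]\;v_{t+1})$, from which two moves lead to $C[c:=v_{t+1}]$. \qed
\end{proof}

\begin{definition}\rm
A term $C$ {\em reaches} $N$ if $C[u:=Y]\mv^*Y\bowtie N$ for every $Y:R_i$. Inductively, $O_i[v_t,C,K^i_n]$ is a {\em $t$-code} of the closed object $U$ if:
\begin{itemize}
\item $U=V[U_1/a_1,\dots,U_k/a_k]$, where $V$ is pure of depth at most $n$ and the $U_l$ are closed;
\item for each $l$, the term $C$ reaches a code of $U_l$.
\end{itemize}
A {\em code} is a $t$-code for some $t$.
\end{definition}

\begin{lemma}\label{sim}
Let $M$ be a code of $U$, let $N$ be a $t$-code of $U'$, and let $(U,U')\to(Z,U'')$. Then a play with at least one proper move leads from $M\bowtie N$ to some $M'\bowtie N'$, where $M'$ is a code of $Z$ and $N'$ is a $(t+1)$-code of $U''$. If $i\ge1$, we also have $M\bowtie N\mv^*\Go_{i-1}[v_t]$.
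\end{lemma}
\begin{proof}
Let $M=O_i[v_s,C,K^i_n]$ and $U=V[U_1/a_1,\dots,U_k/a_k]$ as in the definition. Note that $n\ge1$. Let $M$ capture its context and choose the second summand. We reach $(L\;K^i_n)$, where
$$L=\lambda u\,(C\oplus(\delta\;(u\bowtie N))).$$
The term $(L\;u)$ reaches $N$ and everything that $C$ reaches. So does $C'=(\al\;(L\;u))$.

Now let $K^i_n=\Phi_i[K^i_{n-1}]$ capture $(L\;\square)$. After one move (s) we get $(L\;T)$, where
$$T=\Rc_i[c,\,(\al\;(L\;O_i[c,C',K^i_{n-1}]))].$$
From there we reach $T\bowtie N$. Let $N$ capture its context and choose its first summand. This gives $T\bowtie\St_i[v_t]$. By lemma \ref{hand}, we can reach $\Go_{i-1}[v_t]$ if $i\ge1$, and in all cases we can reach $(L\;N')$, where $N'=O_i[v_{t+1},C',K^i_{n-1}]$.

Write $V=\langle a:\sum_jb_j\cdot V_j\rangle$, and let $j$ be the summand used by the step. Then $U''=V_j[U'/a,U_1/a_1,\dots,U_k/a_k]$, and $V_j$ has depth at most $n-1$. So $N'$ is a $(t+1)$-code of $U''$. Since $b_j$ is $a$ or some $a_l$, the object $Z$ is $U'$ or some $U_l$. Hence $(L\;N')\mv^*M'\bowtie N'$ for a code $M'$ of $Z$. \qed
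\end{proof}

\begin{theorem}\label{lowT}
For all $r\ge0$ and $n\ge2$, the typed term $\Go_r[K^r_{n+4}]$, of rank at most $r$ and size $O(n+r)$, has a $\beta\mu\mu'$-reduction of length at least $\tow^{r+1}(n)$. The implied constant is absolute.
\end{theorem}
\begin{proof}
The term $O_i[z_{i-1},e,K^i_{n+4}]$ is a $0$-code of $W_n$. By lemmas \ref{long} and \ref{sim}, some play from $\Go_0[K^0_{n+4}]$ has at least $\tow(n)$ proper moves. By the same lemmas, for $i\ge1$ and every $t<\tow(n+1)$,
$$\Go_i[K^i_{n+4}]\mv^*\Go_{i-1}[K^{i-1}_t].$$
Since $n\ge2$, we may take $t=\tow(n)+4$. The result follows by induction on $r$. \qed
\end{proof}

\begin{corollary}\label{final}
Let $\Lambda(n)$ be the largest length of a $\beta\mu\mu'$-reduction of a typable term of size at most $n$. There is a constant $c>0$ such that, for all large $n$,
$$\pent(\lfloor cn\rfloor)\le\Lambda(n)<\pent(2n+3).$$
\end{corollary}
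\begin{proof}
Theorem \ref{lowT} with $n=2$ gives terms of size $O(r+2)$ with reductions of length at least $\tow^{r+1}(2)=\pent(r+2)$.

For the upper bound, take a typed term of size at most $n$. Let $S$ be the set of the types of its $\lambda$-abstractions and of the left parts of its applications. It has at most $n$ elements. Define $\bar A=\bar A_1\to\bar A_2$ if $A=A_1\to A_2$ is in $S$, and $\bar A=\bot$ otherwise. Replace the type $A$ of each node by $\bar A$, and each declaration $x:A$ or $\al:\neg A$ by $x:\bar A$ or $\al:\neg\bar A$. This gives a typing of rank at most $n$. Now apply theorem \ref{upT} and the inequality $4n+7\le\pent(n+2)$. \qed
\end{proof}

\noindent{\bf Remarks}
\begin{enumerate}
\item The function $\Lambda$ has a primitive recursive bound, but it is not bounded by any fixed iterate of $\tow$. Already at rank $0$ there is no elementary bound.
\item The lower bounds also hold in Parigot's syntax. Replace each $\mu\al P$ by $\mu\al(\varphi\;P)$, for a fixed free variable $\varphi:\neg\bot$, and each $(\al\;P)$ by $\mu\gamma(\al\;P)$, with $\gamma:\neg\bot$ fresh. This preserves types, rank and $\beta\mu\mu'$-steps, and at most doubles the size.
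\end{enumerate}

\section{Future work}

\begin{itemize}
\item The number of iterations of $\tow$ is exact for each rank, but the innermost argument is determined only up to a constant factor. We have not tried to find the best constants, here or in corollary \ref{final}.
\item It is natural to ask whether the calculi of \cite{BB} and \cite{CH} have the same growth. Our examples use the fact that both arguments of $(g_i\;M\;N)$ can capture their context in any order, so they do not transfer directly.
\end{itemize}

\end{document}
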